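\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dee}{{\rm d}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Geodesics on Hypersurfaces and\\ a Converse of Jacobi's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jacobi integrated the geodesic flow on the ellipsoid by separation of variables. We ask on which other hypersurfaces of Euclidean space this can be done. After recalling the structure equations of a separable metric we combine them with the equations of Gauss and Codazzi. We show that a closed analytic hypersurface of dimension at least four on which the Hamilton-Jacobi equation separates, even near a single point, is an ellipsoid or has a continuous rotational symmetry. In dimension at least three we find all closed analytic hypersurfaces on which the Laplace operator separates in orthogonal coordinates: they are the ellipsoids and the hypersurfaces of revolution or double revolution. Both statements are false for surfaces. The first cannot be seen by linearisation, since the ellipsoid has an infinite dimensional space of deformations which are separable to first order.
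\end{abstract}

\section{Introduction}

Jacobi's solution of the geodesic equations on the ellipsoid \cite{jacobi} is the model for the method of separation of variables. It works in every dimension, and the resulting system has been studied in great detail: its integrals and algebraic geometry by Moser \cite{moser} and Kn\"orrer \cite{knorrer}, its Liouville foliation by Zung \cite{zung}, and the monodromy that appears when two semi-axes coincide by Davison, Dullin and Bolsinov \cite{ddb}. Yet the list of explicit hypersurfaces with integrable geodesic flow has hardly grown. It consists of quadrics and of hypersurfaces with enough continuous symmetry, see \cite{bj,waters}. Kozlov \cite{kozlov} traces the search for other examples back to Riemann and Darboux, and the negative results of \cite{kozlov} and of the papers cited in \cite{waters} concern particular classes of surfaces. The intrinsic side of the problem is well understood. Separable metrics were described by St\"ackel \cite{staeckel} and Eisenhart \cite{eisenhart}, see also \cite{km,benenti,kiyohara,am}, and they depend on arbitrary functions. Those with diagonal curvature tensor were classified by Rajaratnam and McLenaghan \cite{rm}, who completed work of Eisenhart. To our knowledge it has not been determined which separable metrics are induced on hypersurfaces.

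One might expect there to be many. This is so for surfaces, and in every dimension the ellipsoid can be deformed in infinitely many ways that are separable to first order (see the appendix). Nevertheless we prove that from dimension four on Jacobi's theorem has a converse: {\em a closed analytic hypersurface without continuous symmetry on which the geodesic equations separate is an ellipsoid} (theorem~\ref{thm:main}). This follows from a local result for smooth strictly convex hypersurfaces (theorem~\ref{thm:local}). For separation of the Laplace operator we obtain the complete list from dimension three on (theorem~\ref{thm:laplace}). An analogue for billiards is Berger's theorem that in higher dimensions only quadrics have caustics \cite{berger}. We follow Eisenhart in computing the curvature in separating coordinates. The new difficulty is that this curvature need not be diagonal, because the coordinate lines need not be lines of curvature. Overcoming it requires four coordinates, and for the Hamilton-Jacobi equation the case of dimension three remains open.

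\section{Separable metrics and the ellipsoid}

Let $M \subset \R^{n+1}$ be a smooth hypersurface with induced metric $g$, unit normal $\nu$ and second fundamental form $b$. We call $M$ strictly convex if $b$ is definite. Orthogonal coordinates, in which $g = \sum h_i^2\, \dee u_i^2$, are called separating if the Hamilton-Jacobi equation of $H = \frac12 \sum p_i^2/h_i^2$ separates in them. Locally this is the case if and only if the geodesic flow has an integral
\begin{equation} \label{K}
K = \sum \mu_i \, p_i^2/h_i^2
\end{equation}
with pairwise different functions $\mu_i$, see \cite{eisenhart,km,benenti}. Such coordinates exist near almost every point whenever there are $n$ independent commuting integrals, including $H$, which are quadratic in the momenta and simultaneously diagonalisable at each point \cite{am}.

Two conventions are used throughout. Different letters in a formula denote different indices, and sums omit the indices already in use, unless stated otherwise. In local arguments we shrink the coordinate patch so that each of the finitely many functions considered vanishes either identically or nowhere.

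Define the orthonormal frame $e_i = h_i^{-1}\partial_i$ and the functions
\[
\beta_{ij} = e_j \log h_i, \qquad
E_{ijk} = \beta_{ij}\beta_{ik} - \beta_{ij}\beta_{jk} - \beta_{ik}\beta_{kj} .
\]
The Levi-Civita connection is given by
\begin{equation} \label{conn}
\nabla_{e_i} e_j = \beta_{ij} e_i, \qquad
\nabla_{e_i} e_i = -\sum_j \beta_{ij} e_j, \qquad
[e_i,e_j] = \beta_{ij}e_i - \beta_{ji}e_j .
\end{equation}
The following equations are classical \cite{eisenhart}.

\begin{lemma} \label{lem:staeckel}
In separating coordinates
\begin{equation} \label{St}
e_k \beta_{ij} = 2E_{ijk} - \beta_{ij}\beta_{jk}, \qquad
e_i \beta_{ij} = -3\beta_{ij}\beta_{ji} .
\end{equation}
\end{lemma}

\begin{proof}
With $B_{ij} = \partial_j \log h_i = h_j\beta_{ij}$ the condition $\{H,K\}=0$ reads $\partial_i\mu_i = 0$ and $\partial_j \mu_i = 2(\mu_i-\mu_j)B_{ij}$. Equating mixed derivatives of $\mu_i$ and dividing by $\mu_j-\mu_k$ or $\mu_i-\mu_j$ gives $\partial_k B_{ij} = 2h_jh_kE_{ijk}$ and $\partial_i B_{ij} = -2B_{ij}B_{ji}$. This is \eqref{St}.
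\end{proof}

From \eqref{conn} the curvature components with four different indices vanish, and
\[
\langle R(e_i,e_j)e_k, e_i\rangle = -e_j\beta_{ik} - \beta_{ij}\beta_{ik} + \beta_{ij}\beta_{jk} = -3E_{ijk} .
\]
Write $b_{ij} = b(e_i,e_j)$, and let $K_{ij}$ be the sectional curvature of the plane spanned by $e_i$ and $e_j$. The Gauss equations are
\begin{align}
& b_{ij}b_{kl} = b_{ik}b_{jl}, \label{G0} \\
& b_{ii}b_{jk} - b_{ij}b_{ik} = -3E_{ijk}, \label{G1} \\
& b_{ii}b_{jj} - b_{ij}^2 = K_{ij} = -e_j\beta_{ij} - e_i\beta_{ji} - \beta_{ij}^2 - \beta_{ji}^2 - \sum_l \beta_{il}\beta_{jl} . \label{G2}
\end{align}
The Codazzi equations say that $\nabla b$ is totally symmetric. In particular
\begin{equation} \label{Cod}
(\nabla_{e_k} b)_{ij} = e_k b_{ij} - \beta_{ki}b_{kj} - \beta_{kj}b_{ki}
\end{equation}
is symmetric in $i,j,k$.

The basic example is the ellipsoid $\sum x_s^2/a_s = 1$ with $0 < a_0 < \dots < a_n$. In ellipsoidal coordinates $\lambda_1,\dots,\lambda_n$ the form $b$ is diagonal, and
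\begin{equation} \label{ell}
h_i^2 = -\frac{\lambda_i \prod_{j}(\lambda_i-\lambda_j)}{4\prod_s(\lambda_i-a_s)}, \qquad
b_{ii} = \frac{1}{r\lambda_i}, \qquad
r^2 = \frac{\lambda_1\cdots\lambda_n}{a_0\cdots a_n},
\end{equation}
where the product over $s$ runs from $0$ to $n$. We shall recognise quadrics by the theorem of Maschke, Pick and Berwald, in the form given in \cite{np}: a connected hypersurface of dimension $n\ge2$ with non-degenerate $b$ lies in a quadric if and only if there is a 1-form $\theta$ with
\begin{equation} \label{pick}
(\nabla_X b)(Y,Z) = \theta(X)\,b(Y,Z) + \theta(Y)\,b(Z,X) + \theta(Z)\,b(X,Y) .
\end{equation}

\section{Rotational symmetry}

Consider a product of groups $SO(k+1)$, $k \ge 1$, which act by rotations in mutually orthogonal subspaces of $\R^{n+1}$ about a common point. We call a piece of $M$ {\em rotational of cohomogeneity $c$} if it is foliated by open pieces of orbits of such a group, and these have codimension $c$ in $M$. For $c=1$ the numbers $k$ add up to $n-1$, so there are at most two factors. These are the hypersurfaces of revolution and of double revolution.

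Denote the derivative in $\R^{n+1}$ by $\bar\nabla$. The first lemma is a version of a standard criterion, see \cite{dt}.

\begin{lemma} \label{lem:rot}
Let $\cE$ be the tangent bundle of a foliation of $M$ by open pieces of round $k$-spheres. Suppose that $\bar\nabla_X U \in \cE$ for all sections $U$ of $\cE$ and all $X \in TM$ orthogonal to $\cE$. Then locally the leaves are pieces of orbits of a group $SO(k+1)$. Mutually orthogonal foliations of this kind give groups acting in mutually orthogonal subspaces.
\end{lemma}

\begin{proof}
Lift a vector field on the local space of leaves to a field $X$ orthogonal to $\cE$. Its flow maps leaves to leaves, and by assumption the plane $\cE_x \subset \R^{n+1}$ is constant along each trajectory $x(t)$. Hence the $(k+1)$-dimensional space $V$ spanned by the tangent planes of a leaf is the same for all leaves. Let $c(t)$ be the centre of the leaf through $x(t)$. The vector $x-c$ lies in $V$ and is orthogonal to $\cE_x$, so it keeps its direction. Thus $\dot c = X - (\dot x - \dot c)$ is orthogonal to $\cE_x$. This holds for all $x$ in a piece of the leaf, so $\dot c \perp V$. The centres therefore lie on an axis orthogonal to $V$, and the leaves are orbits of the rotations about this axis.

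If $\cE'$ is a second such foliation, orthogonal to $\cE$, then $\bar\nabla_U \cE' \subset \cE'$ for $U \in \cE$. So $\cE'$ is orthogonal to $\cE$ and to its derivatives along $\cE$, which span $V$. As $V$ is constant, $V' \perp V$.
\end{proof}

\begin{lemma} \label{lem:split}
Let $M$ be strictly convex with separating coordinates. Suppose that the indices are divided into a non-empty set $A$ and its complement $Z$, such that $\beta_{il}=0$ for $i\in A$, $l \in Z$, and $b_{lm}=0$ for $l \in Z$ and all $m \ne l$. Put $\kappa_l = b_{ll}$ and $\eta_l = \sum_{i\in A}\beta_{li}e_i$, and divide $Z$ into classes on which $\eta_l$ is the same. Then $\kappa_l$ depends only on the class of $l$, and $\beta_{lm}=0$ for $l,m \in Z$ in different classes. The vectors $e_l$ of each class span a foliation as in lemma~\ref{lem:rot}. In particular $M$ is locally rotational of cohomogeneity $|A|$.
\end{lemma}

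\begin{proof}
For $l,m\in Z$ and $i \in A$ equation \eqref{G1} gives $0 = E_{lim} = \beta_{lm}(\beta_{li}-\beta_{mi})$. So $\beta_{lm}=0$ unless $\eta_l=\eta_m$. Equation \eqref{G2} becomes
\begin{equation} \label{kappa}
\kappa_l\, b_{ii} = -e_i\beta_{li} - \beta_{li}^2 - \sum_{j \in A}\beta_{lj}\beta_{ij},
\end{equation}
and since $b_{ii}\ne0$ the function $\kappa_l$ is determined by $\eta_l$. By \eqref{St} we have $e_l\beta_{li}=0$ and $e_l\beta_{ij}=0$ for $i,j \in A$. Since $[e_l,e_i]=\beta_{li}e_l$, also $e_le_i\beta_{li}=0$. The Codazzi equation gives $e_lb_{ii} = (\nabla_{e_i}b)_{il} = 0$. Hence \eqref{kappa} shows that $e_l\kappa_l=0$.

Fix a class, write $\eta,\kappa$ for the common values, and put $N = \kappa\nu-\eta \neq 0$. We have shown that $\kappa$ and the components of $\eta$ are constant along all $e_m$ in the class. For such $m$ we find from \eqref{conn} that $\bar\nabla_{e_m}N = -|N|^2e_m$, and that $\bar\nabla_{e_m}e_m - N$ lies in the span $\cE$ of the class. So the space $\cE\oplus\R N$ and the point $x+N/|N|^2$ are constant along the leaves of $\cE$, which are therefore pieces of round spheres. Finally $\bar\nabla_{e_k}e_m = \beta_{km}e_k=0$ for every $k$ outside the class.
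\end{proof}

\section{Separation along lines of curvature}

We first treat the case in which $b$ is diagonal, as it is for the ellipsoid. Here three dimensions suffice.

\begin{theorem} {\em Lines of Curvature} \label{thm:principal}
Let $M$ be strictly convex of dimension $n\ge3$, with separating coordinates in which $b$ is diagonal. Then every non-empty open subset of $M$ contains a non-empty open subset which lies in a quadric or is rotational of cohomogeneity one.
\end{theorem}

\begin{proof}
If there is an index $j$ with $\beta_{jk}=0$ for all $k$, then lemma~\ref{lem:split} applies with $A=\{j\}$. So we assume that for every $j$ there is a $k$ with $\beta_{jk}\ne0$, and we prove \eqref{pick}.

With $\kappa_i=b_{ii}$ the Codazzi equations are $e_j\kappa_i = \beta_{ij}(\kappa_j-\kappa_i)$. By \eqref{G1} all $E_{ijk}$ vanish, that is
\begin{equation} \label{E0}
\beta_{ik}(\beta_{ij}-\beta_{kj}) = \beta_{ij}\beta_{jk} .
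\end{equation}
Put $F_{ij} = e_j\beta_{ij}+\beta_{ij}^2$. Differentiating \eqref{E0} along $e_j$ with the help of \eqref{St}, and using \eqref{E0} again, we find
\begin{equation} \label{dE0}
(\beta_{ik}-\beta_{jk})F_{ij} - \beta_{ik}F_{kj} = -\beta_{ij}\beta_{jk}\beta_{kj} .
\end{equation}
Take any three indices, called $1,2,3$, and consider
\[
W = \beta_{12}(K_{23}-K_{13}) + \beta_{32}(K_{13}-K_{12}) = \kappa_3\, e_2\kappa_1 - \kappa_1\, e_2\kappa_3 .
\]
Inserting the right hand side of \eqref{G2} gives
\begin{align*}
W = {}& -\beta_{12}(F_{23}+F_{32}+\beta_{21}\beta_{31}) + (\beta_{12}-\beta_{32})(F_{13}+F_{31}+\beta_{12}\beta_{32}) \\
& + \beta_{32}(F_{12}+F_{21}+\beta_{13}\beta_{23}) \\
& + \sum_{l>3}\bigl( \beta_{3l}\beta_{12}(\beta_{1l}-\beta_{2l}) - \beta_{1l}\beta_{32}(\beta_{3l}-\beta_{2l}) \bigr) .
\end{align*}
By \eqref{E0} both terms in the last sum equal $\beta_{1l}\beta_{3l}\beta_{l2}$, so they cancel. Equation \eqref{dE0} for $(i,j,k)=(1,3,2)$ and $(3,1,2)$ removes $F_{13},F_{23},F_{31},F_{21}$ and leaves
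\[
W = \beta_{32}F_{12} - \beta_{12}F_{32} + \beta_{12}\beta_{32}(\beta_{12}-\beta_{32}) .
\]
Now multiply \eqref{dE0} for $(1,2,3)$ by $\beta_{12}-\beta_{32}$ and use \eqref{E0}. The result is $\beta_{23}W=0$. Thus $\beta_{jk}\ne0$ implies $e_j\log|\kappa_i| = e_j\log|\kappa_k|$ for all $i \neq j$. By our assumption
\[
\theta_j = e_j\log|\kappa_i| = (\kappa_j/\kappa_i-1)\beta_{ij}
\]
is therefore independent of $i\ne j$, for every $j$.

Given $i$, choose $j$ with $\beta_{ij}\ne0$ and a third index $k$. We differentiate the two expressions $(\kappa_j/\kappa_k-1)\beta_{kj}$ and $(\kappa_j/\kappa_i-1)\beta_{ij}$ for $\theta_j$ along $e_i$. By \eqref{St} this gives
\[
-\beta_{ji}\theta_j = e_i\theta_j = \frac{\kappa_j}{\kappa_i}\beta_{ij}\bigl(\theta_i - e_i\log|\kappa_i|\bigr) - 3\beta_{ji}\theta_j .
\]
Since $\beta_{ji}\theta_j = -(\kappa_j/\kappa_i)\beta_{ij}\theta_i$, it follows that $e_i\log|\kappa_i| = 3\theta_i$. The components of $\nabla b$ are now
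\[
(\nabla_{e_i}b)_{ii} = 3\theta_i\kappa_i, \qquad (\nabla_{e_j}b)_{ii} = \theta_j\kappa_i, \qquad (\nabla_{e_k}b)_{ij}=0,
\]
which is \eqref{pick}.
\end{proof}

\section{Separation in other coordinates}

Now let $M$ be strictly convex with separating coordinates in which $b$ is not diagonal. This does happen. The metric $(1-|x|^2)|\dee x|^2$ near $0 \in \R^n$ is induced on a hypersurface of revolution, and it separates in every system of ellipsoidal coordinates centred at the origin.

Join two indices $i,j$ by an edge if $b_{ij}\ne0$. Let $A$ be the set of indices that lie on an edge, and let $Z$ be its complement.

\begin{lemma} \label{lem:graph}
The sets $A$ and $Z$ satisfy the hypotheses of lemma~\ref{lem:split}. If $|A|\ge4$, then the graph on $A$ is either complete or a star.
\end{lemma}

\begin{proof}
Let $ij$ be an edge and $l\in Z$. By \eqref{Cod} we have $(\nabla_{e_i}b)_{jl} = -\beta_{il}b_{ij}$ and $(\nabla_{e_j}b)_{il} = -\beta_{jl}b_{ij}$, so $\beta_{il}=\beta_{jl}$. Equation \eqref{G1} gives $0=E_{ijl}=-\beta_{il}\beta_{lj}$ and $0=E_{jil}=-\beta_{il}\beta_{li}$. It also gives $E_{lij}=-b_{ll}b_{ij}/3\ne0$, so that $\beta_{li}$ and $\beta_{lj}$ do not both vanish. Hence $\beta_{il}=0$.

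By \eqref{G0} two disjoint edges span a complete graph on four vertices. Extend it to a maximal complete subgraph $C$. If an edge $mp$ had its end $m$ outside $C$, then each vertex of $C$ other than $p$ would lie on an edge of $C$ disjoint from $mp$. Then $m$ would be joined to all of $C$, contrary to maximality. So $C=A$. If no two edges are disjoint, the graph is a triangle or a star.
\end{proof}

The coordinate submanifolds belonging to $A$ are thus totally geodesic, and for $i,j\in A$ all sums in \eqref{conn} and \eqref{G2} run over $A$ only. Suppose from now on that $|A|\ge4$. Indices are in $A$ unless stated otherwise. Given nowhere vanishing functions $w_j$, to be chosen below, define
\begin{gather*}
D_j = \frac{e_j}{w_j}, \qquad \alpha_{ij} = \frac{\beta_{ij}}{w_j}, \qquad s_{ij} = \alpha_{ij}+\alpha_{ji}, \qquad \omega_{jk} = D_k\log|w_j| + \alpha_{jk}, \\
\delta_i^{jk} = \frac{E_{ijk}}{w_jw_k} = \alpha_{ij}\alpha_{ik}-\alpha_{ij}\alpha_{jk}-\alpha_{ik}\alpha_{kj}, \qquad
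S_{ijk} = -\alpha_{ij}\alpha_{jk}\alpha_{ki}-\alpha_{ik}\alpha_{kj}\alpha_{ji} .
\end{gather*}
Note that $S_{ijk}$ is symmetric in its indices.

\begin{lemma} \label{lem:id}
The following identities hold.
\begin{align}
& S_{ijk} = \delta_i^{jk}\alpha_{ji}+\delta_j^{ik}\alpha_{ij}, \label{I1} \\
& D_k\alpha_{ij} = 2\delta_i^{jk}-\omega_{jk}\alpha_{ij}, \qquad D_i\alpha_{ij} = -2\alpha_{ij}\alpha_{ji}-\omega_{ji}\alpha_{ij}, \label{I2} \\
& D_i\delta_i^{jk} + (\omega_{ji}+\omega_{ki})\delta_i^{jk} = -2S_{ijk}, \label{I3} \\
& D_l\delta_i^{jk} + (\omega_{jl}+\omega_{kl})\delta_i^{jk} \nonumber \\
& \qquad = 2\bigl( \delta_i^{jl}(\alpha_{ik}-\alpha_{jk}) + \delta_i^{kl}(\alpha_{ij}-\alpha_{kj}) - \delta_j^{kl}\alpha_{ij} - \delta_k^{jl}\alpha_{ik} \bigr). \label{I4}
\end{align}
The last one also holds for $i\in Z$.
\end{lemma}

\begin{proof}
Identity \eqref{I1} is obtained by multiplying out, and \eqref{I2} is \eqref{St} in the new notation. Its first equation is also valid for $i \in Z$. Each monomial of $\delta_i^{jk}$ has one factor with second index $j$ and one with second index $k$. When it is differentiated using \eqref{I2}, the terms with $\omega$ therefore collect as shown. For $D_l$ the other terms are those in \eqref{I4}. For $D_i$ they are
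\[
-2\alpha_{ij}\alpha_{ik}(\alpha_{ji}+\alpha_{ki}) + 2\alpha_{ij}(\alpha_{ji}\alpha_{jk}-\delta_j^{ik}) + 2\alpha_{ik}(\alpha_{ki}\alpha_{kj}-\delta_k^{ij}) = -2S_{ijk} . \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:star}
The graph on $A$ is not a star.
\end{lemma}

\begin{proof}
Suppose that it is a star with centre $1$, and let $j,k,l$ denote leaves. There are at least three. Choose $w_1=1$ and $w_j=b_{1j}$. By \eqref{G1},
\[
\delta_1^{jk} = \tfrac13, \qquad \delta_j^{kl}=0, \qquad \delta_j^{1k} = -\tfrac13 b_{jj} =: \delta_j \ne 0 .
\]
By \eqref{I1} the function $S_{1jk} = \frac13\alpha_{j1}+\delta_j\alpha_{1j}$ is independent of $k$. By symmetry it is independent of $j$ as well, and we call it $S$. Again by \eqref{I1}, $S=\delta_j\alpha_{kj}+\delta_k\alpha_{jk}$.

The Codazzi equation $(\nabla_{e_k}b)_{1j} = (\nabla_{e_1}b)_{jk}$ reads
\[
\omega_{jk} = s_{jk}-\alpha_{1j}-\alpha_{1k} .
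\]
So $\omega_{jk}=\omega_{kj}$. Identity \eqref{I3} for $\delta_j^{1k}$ shows that $\omega_{kj}$ is independent of $k$. Hence all the $\omega_{jk}$ are equal to one function $c$. Differentiating $c=s_{jk}-\alpha_{1j}-\alpha_{1k}$ by means of \eqref{I2} gives
\begin{equation} \label{Dc}
D_lc = -c^2-\tfrac43 .
\end{equation}
Put $\rho_j=\alpha_{1j}+c/2$, so that $s_{jk}=\rho_j+\rho_k$. Applying \eqref{I4} to $D_1\delta_j^{kl}$, where $\delta_j^{kl}=0$, gives
\[
0 = \delta_j(s_{jk}+s_{jl}-s_{kl}) - 2S = 2(\delta_j\rho_j-S) .
\]
The definition of $\delta_1^{jk}$ can now be written as
\[
\tfrac13 - \tfrac14c^2 = \rho_j\rho_k-\rho_j\alpha_{jk}-\rho_k\alpha_{kj} = \frac{S\,(S-\delta_k\alpha_{jk}-\delta_j\alpha_{kj})}{\delta_j\delta_k} = 0 .
\]
So $c$ is constant, which contradicts \eqref{Dc}.
\end{proof}

The graph is therefore complete. By \eqref{G0} the quotient $b_{ij}b_{ik}/b_{jk}$ depends only on $i$, and the product of two of these quotients is a square $b_{ij}^2$. After reversing $\nu$ if necessary they are all positive, and we can choose the $w_i$ such that
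\[
b_{ij}=w_iw_j, \qquad b_{ii} = q_i-3\delta_i, \qquad q_i = w_i^2 .
\]
The second equation defines $\delta_i$, and \eqref{G1} becomes $\delta_i^{jk}=\delta_i$. Since $b$ is definite, at most one of the $\delta_i$ vanishes. Let $w=\sum w_ie_i$. The next lemma is the main step.

\begin{lemma} \label{lem:key}
All the $\delta_i$ are equal, and $\nabla_ww$ is proportional to $w$.
\end{lemma}

\begin{proof}
As in the previous proof, \eqref{I1} shows that there is a function $S$ such that for all pairs
\begin{equation} \label{S}
S = \delta_i\alpha_{ji}+\delta_j\alpha_{ij} .
\end{equation}

We begin with the Codazzi equations for three different indices. By \eqref{conn} we have $\langle\nabla_{e_k}w,e_i\rangle = w_iw_k(\omega_{ik}-s_{ik})$, and so
\[
(\nabla_{e_k}b)_{ij} = w_iw_jw_k(\omega_{ik}+\omega_{jk}-s_{ik}-s_{jk}) .
\]
Thus $\omega_{ik}+\omega_{jk}+s_{ij}$ is symmetric in $i,j,k$. If $\delta_k\ne0$, then \eqref{I3} shows that $\omega_{ik}+\omega_{jk}$ is independent of the pair $i,j$. As $|A|\ge4$, the function $\omega_{ik}=\omega_k$ is independent of $i$.

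The same is true for an index, say $1$, with $\delta_1=0$. Indeed the symmetry shows that $s_{jk}-2\omega_j-2\omega_k$ and $s_{1j}-2\omega_j$ are independent of $j,k\ne1$. Then $\omega_{j1}+\omega_{k1} = 2\omega_k+s_{1j}-s_{jk}$ is independent of $j,k$ too.

Consequently $s_{ij}-2\omega_i-2\omega_j$ is the same for all pairs, and we denote it by $-4\gamma$. With $\rho_i=2\omega_i-2\gamma$ we have
\begin{equation} \label{rho}
s_{ij}=\rho_i+\rho_j, \qquad \omega_i=\tfrac12\rho_i+\gamma, \qquad
\langle\nabla_{e_k}w,e_i\rangle = w_iw_k(\gamma-\rho_i-\tfrac12\rho_k) .
\end{equation}

Next we compute all derivatives of the $\alpha_{ij}$. The functions $\rho_i$, $\delta_i$ and $S$ are homogeneous polynomials in the $\alpha_{ij}$ of degree $1$, $2$ and $3$. For such a polynomial $f$ of degree $m$ put $\cD_lf = D_lf+m\omega_lf$. This operation obeys the product rule. By \eqref{S} and \eqref{rho} the identities of lemma~\ref{lem:id} become
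\begin{equation} \label{DD}
\begin{aligned}
& \cD_l\alpha_{ij}=2\delta_i, && \cD_i\alpha_{ij}=-2\alpha_{ij}\alpha_{ji}, \\
& \cD_l\delta_i=4(\delta_i\rho_i-S), \qquad && \cD_i\delta_i=-2S .
\end{aligned}
\end{equation}
Applying $\cD_l$ to \eqref{S} gives $\cD_lS=-4N$, where
\begin{equation} \label{N}
N = \delta_j\alpha_{ij}\rho_i+\delta_i\alpha_{ji}\rho_j-\delta_i\delta_j .
\end{equation}
So $N$ takes the same value for all pairs not containing $l$, and therefore for all pairs. Now apply $\cD_j$ to \eqref{S}:
\[
-4N = 4(\delta_i\rho_i-S)\alpha_{ji} - 2\delta_i\alpha_{ij}\alpha_{ji} - 2S\alpha_{ij} + \delta_j\cD_j\alpha_{ij} .
\]
Insert \eqref{N} and substitute $\delta_i\alpha_{ji}=S-\delta_j\alpha_{ij}$. The terms with $S$ cancel, and we obtain
\begin{equation} \label{Dj}
\cD_j\alpha_{ij} = 4\delta_i+4\alpha_{ij}\rho_j-2\alpha_{ij}^2 \qquad \text{if } \delta_j\ne0 .
\end{equation}

We turn to the remaining Codazzi equations. Define $\Lambda_i$ by
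\begin{equation} \label{Lam}
\langle\nabla_{e_i}w,e_i\rangle = e_iw_i+\sum_l\alpha_{il}q_l = \Lambda_i+q_i(\gamma-\tfrac32\rho_i) .
\end{equation}
The equation $(\nabla_{e_k}b)_{ii}=(\nabla_{e_i}b)_{ik}$ reads
\[
-3e_k\delta_i + 2w_i\langle\nabla_{e_k}w,e_i\rangle = 3\beta_{ik}(\delta_i-\delta_k) + w_k\langle\nabla_{e_i}w,e_i\rangle + w_i\langle\nabla_{e_i}w,e_k\rangle .
\]
By \eqref{rho} the terms with $q_i$ cancel, so that $\Lambda_i=-3D_k\delta_i-3\alpha_{ik}(\delta_i-\delta_k)$. From \eqref{S} we have $\alpha_{ik}(\delta_i-\delta_k)=\delta_i(\rho_i+\rho_k)-S$. Together with \eqref{DD} this gives
\begin{equation} \label{Lam2}
\Lambda_i = 15S+(6\gamma-15\rho_i)\delta_i .
\end{equation}

Finally we evaluate the Gauss equation \eqref{G2}. The definition of $\delta_i$ and \eqref{rho} give
\[
\alpha_{il}\alpha_{jl}-\alpha_{ij}\alpha_{jl}-\alpha_{ji}\alpha_{il} = \delta_i+\alpha_{il}(\rho_l-\rho_i) .
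\]
The left hand side is symmetric in $i,j$. So the right hand side is independent of $i$, and we call it $\Phi_l$. Let $\delta_i\delta_j\ne0$, and substitute $e_j\beta_{ij}=q_jD_j\alpha_{ij}+\alpha_{ij}e_jw_j$ and \eqref{Lam} into $-K_{ij}$. For $l\ne i,j$ the coefficient of $q_l$ is $\Phi_l$. By \eqref{Dj} the coefficient of $q_j$ is
\[
D_j\alpha_{ij}+\alpha_{ij}(\gamma-\tfrac32\rho_j)+\alpha_{ij}^2-\alpha_{ij}\alpha_{ji} = 4\delta_i+\alpha_{ij}(\rho_j-\rho_i) = 3\delta_i+\Phi_j .
\]
Hence, with the sum taken over all of $A$,
\[
-K_{ij} = 3\delta_iq_j+3\delta_jq_i+\alpha_{ij}\Lambda_j+\alpha_{ji}\Lambda_i+\sum_{l\in A}q_l\Phi_l .
\]
On the other hand $K_{ij} = b_{ii}b_{jj}-b_{ij}^2 = 9\delta_i\delta_j-3\delta_iq_j-3\delta_jq_i$. By \eqref{Lam2}, \eqref{S} and \eqref{N},
\[
\alpha_{ij}\Lambda_j+\alpha_{ji}\Lambda_i = 6\gamma S+15N+15\delta_i\delta_j .
\]
Adding up we arrive at
\begin{equation} \label{24}
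24\,\delta_i\delta_j = -6\gamma S-15N-\sum_{l\in A}q_l\Phi_l .
\end{equation}
The right hand side does not depend on $i$ and $j$. At least three of the $\delta_i$ are non-zero, so all the non-zero ones have a common value $\delta$.

Suppose that $\delta_1=0$. Then $S=0$ by \eqref{DD}, and \eqref{S} gives $\alpha_{1j}=0$ and $\rho_j+\rho_k=0$ for $j,k\ne1$. Thus $\rho_j=0$ and $\alpha_{j1}=\rho_1$ for all $j\ne1$. But then $\delta=\delta_j^{1k}=\alpha_{jk}(\alpha_{j1}-\alpha_{k1})=0$, which is a contradiction.

So all $\delta_i$ equal $\delta$. By \eqref{S} all $\rho_i$ have a common value $\rho$, and by \eqref{Lam2} all $\Lambda_i$ have a common value $\Lambda$. Equations \eqref{rho} and \eqref{Lam} now say that $\nabla_Xw=\Lambda X+(\gamma-\frac32\rho)\langle w,X\rangle w$ for $X$ in the span of the $e_i$, $i \in A$.
\end{proof}

\begin{lemma} \label{lem:cohom1}
If $|A|\ge4$, then $M$ is locally rotational of cohomogeneity one.
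\end{lemma}

\begin{proof}
By lemma~\ref{lem:key} the function $d=-3\delta \neq 0$ is a principal curvature. Its eigenbundle $\cE$ is spanned by the vectors orthogonal to $w$ in the span of the $e_i$, $i \in A$, and by the $e_l$, $l\in Z$, with $\kappa_l=d$. A non-zero principal curvature of constant multiplicity at least two has an integrable eigenbundle whose leaves are pieces of round spheres \cite{dt}. The complement $\cE^\perp \subset TM$ is spanned by $w$ and by the $e_l$, $l \in Z$, with $\kappa_l\ne d$. We show that $\nabla_XY\in\cE^\perp$ for sections $X,Y$ of $\cE^\perp$.

Let $l\in Z$ with $\kappa_l\ne d$. By \eqref{G1}, $\delta_l^{ij}=-\kappa_l/3=:\delta_l$. The right hand side of \eqref{I4} for $D_k\delta_l^{ij}$ is
\[
2(\delta_l-\delta)(\alpha_{li}+\alpha_{lj})-4\delta_l\rho ,
\]
and the left hand side does not depend on $i,j$. Hence $\alpha_{li}$ is independent of $i\in A$, which means that $\eta_l$ is proportional to $w$. Moreover $e_l(w_iw_j)=(\nabla_{e_l}b)_{ij}=(\nabla_{e_i}b)_{jl}=0$ for all pairs, so $e_lw_i=0$. For $m\in Z$ it follows that
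\begin{gather*}
\nabla_we_l=0, \qquad \nabla_{e_l}w=\langle\eta_l,w\rangle e_l, \qquad \nabla_{e_l}e_m=\beta_{lm}e_l, \\
\nabla_{e_l}e_l=-\eta_l-\sum_{m\in Z}\beta_{lm}e_m .
\end{gather*}
By lemma~\ref{lem:split} the last sum only contains terms with $\kappa_m=\kappa_l$. All these vectors lie in $\cE^\perp$, and so does $\nabla_ww$.

Since $b(\cE,\cE^\perp)=0$, the bundle $\cE$ satisfies the hypothesis of lemma~\ref{lem:rot}. So do the classes in $Z$ with $\kappa_l\ne d$, by lemma~\ref{lem:split}. These foliations are mutually orthogonal, and together they span the orthogonal complement of $w$.
\end{proof}

If $b$ is diagonal then theorem~\ref{thm:principal} applies, if $|A|$ is $2$ or $3$ then lemmas~\ref{lem:graph} and~\ref{lem:split} apply, and if $|A|\ge4$ then lemma~\ref{lem:cohom1} applies. We have proved the following theorem.

\begin{theorem} {\em Local Rigidity} \label{thm:local}
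Let $M\subset\R^{n+1}$, $n\ge4$, be a smooth strictly convex hypersurface with orthogonal separating coordinates. Then each point of an open dense subset of $M$ has a neighbourhood which lies in a quadric or is rotational of cohomogeneity at most three.
\end{theorem}

\section{Closed hypersurfaces}

For closed analytic hypersurfaces no convexity needs to be assumed, and the coordinates need not be orthogonal. We use three known facts.
\begin{itemize}
\item For a positive definite metric, a coordinate system in which the Hamilton-Jacobi equation separates is equivalent to one in which every coordinate is either ignorable or orthogonal to all the others \cite{benenti}. So either there are orthogonal separating coordinates, or there is a non-zero local Killing vector field.
\item Killing vectors and tensors are the parallel sections of a linear connection constructed from the metric \cite{kruglikov}. For an analytic metric a local one is therefore analytic and extends to the universal cover.
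\item By the Beez-Killing theorem, an isometry between connected pieces of hypersurfaces on which $b$ has rank at least three is the restriction of a Euclidean motion \cite{dt}.
\end{itemize}

\begin{theorem} {\em Converse of Jacobi's Theorem} \label{thm:main}
Let $M\subset\R^{n+1}$, $n\ge4$, be a compact connected real-analytic hypersurface. Suppose that the Hamilton-Jacobi equation for geodesics separates in some coordinates on a non-empty open subset of $M$. Then $M$ is an ellipsoid, or it is invariant under a one-parameter group of rotations. If the coordinates are orthogonal and $M$ is not an ellipsoid, then $M$ is invariant under a product of groups $SO(k+1)$ whose generic orbits have codimension at most three in $M$.
\end{theorem}

\begin{proof}
Suppose first that the coordinates are orthogonal, and extend the Killing tensor \eqref{K} to the universal cover. Its eigenvalues are simple where its discriminant is non-zero. At such points it is diagonal in local coordinates if and only if its Haantjes tensor vanishes. Both conditions hold on an open set, so by analyticity they hold on an open dense set. Near a point farthest from the origin $M$ is strictly convex. Hence there is a strictly convex piece of $M$ with orthogonal separating coordinates, and theorem~\ref{thm:local} applies to it.

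If an open subset of $M$ lies in a quadric, then by analyticity all of $M$ does. The quadric has a strictly convex piece, so it is an ellipsoid, an elliptic paraboloid or a two-sheeted hyperboloid. Since $M$ is compact it is an ellipsoid. If an open subset is rotational, then the generators of the group are tangent to it. By analyticity they are tangent to all of $M$, and $M$ is invariant.

In the remaining case there is a local Killing vector field, which we continue to a strictly convex piece. There it is the restriction of an infinitesimal Euclidean motion, and this is again tangent to all of $M$. The motions it generates preserve the centre of mass of $M$, so they are rotations.
\end{proof}

The equation $\Delta\psi=\mathrm{const}\cdot\psi$ separates multiplicatively in orthogonal coordinates if and only if these are separating coordinates in which the Ricci tensor is diagonal \cite{eisenhart}. With this notion of separation the classification is complete, and it includes dimension three.

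\begin{theorem} {\em Separation of the Laplace Operator} \label{thm:laplace}
Let $M\subset\R^{n+1}$, $n\ge3$, be a compact connected real-analytic hypersurface. The Laplace-Beltrami operator separates in orthogonal coordinates on some non-empty open subset if and only if $M$ is an ellipsoid, with arbitrary semi-axes, or a hypersurface of revolution or of double revolution.
\end{theorem}

\begin{proof}
As before we continue the Killing tensor to a strictly convex piece. It still commutes with the Ricci tensor, which is $(\tr b)\,b-b^2$. Two different principal curvatures $\kappa,\kappa'$ give Ricci eigenvalues which differ by $(\kappa-\kappa')(\tr b-\kappa-\kappa')$. This is non-zero, because $b$ is definite and $n\ge3$. So $b$ has the same eigenspaces as the Ricci tensor and is diagonal. Theorem~\ref{thm:principal} applies, and we conclude as in the previous proof.

Conversely, the hypersurfaces listed have the classical separating coordinates. These are spherical coordinates on the orbits of the rotation groups, together with ellipsoidal coordinates or the arc length of the profile curve on the space of orbits. They are lines of curvature, so the Ricci tensor is diagonal.
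\end{proof}

There is also a version without analyticity.

\begin{corollary}
Let $M\subset\R^{n+1}$, $n\ge4$, be a compact connected smooth strictly convex hypersurface, no open subset of which has a non-zero Killing vector field. Suppose that its geodesic flow has $n$ independent commuting integrals, including the energy, which are quadratic in the momenta and simultaneously diagonalisable at each point. Then $M$ is an ellipsoid.
\end{corollary}

\begin{proof}
By \cite{am} there are separating coordinates near almost every point, so by theorem~\ref{thm:local} equation \eqref{pick} holds on a dense set. Taking its trace with respect to $b$ gives $(n+2)\theta=\dee\log|\det b|$. By continuity \eqref{pick} holds everywhere.
\end{proof}

By theorem~\ref{thm:main}, the Liouville foliation described by Zung \cite{zung} is that of every separable closed analytic hypersurface of dimension at least four without continuous symmetry. Any other behaviour, such as the monodromy found in \cite{ddb}, requires a rotational symmetry. Theorem~\ref{thm:laplace} also gives a converse to the result of Matveev and Topalov \cite{mt} and Tabachnikov \cite{tabachnikov} that the ellipsoid has a non-trivial geodesically equivalent metric. If two such metrics are strictly non-proportional, then in Levi-Civita's normal form all $E_{ijk}$ vanish, so the Ricci tensor is diagonal and the theorem applies.

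We have not decided whether the Hamilton-Jacobi equation can separate on further hypersurfaces of dimension three, nor whether cohomogeneity two or three occurs in theorem~\ref{thm:main} for hypersurfaces other than ellipsoids. Nothing is claimed about flows that are integrable without being separable.

\appendix

\section{Deformations of the ellipsoid}

Take the ellipsoid \eqref{ell} and a polynomial $U$, and put
\[
V = \sum_i\frac{U(\lambda_i)}{\prod_j(\lambda_i-\lambda_j)} .
\]
This is a symmetric polynomial in the $\lambda_i$, hence an analytic function on the ellipsoid. These functions are the familiar separable potentials, and they form an infinite dimensional space.

For $n=2$ the metric $(1+\eps V)g$ is again of Liouville type, so both the Hamilton-Jacobi equation and the Laplace operator separate. For small $\eps$ it has positive curvature and no Killing vector field. By Lewy's solution of Weyl's problem \cite{lewy} it is induced on a closed convex analytic surface in $\R^3$. These surfaces depend on arbitrarily many parameters, while ellipsoids depend on three. Thus theorems~\ref{thm:main} and~\ref{thm:laplace} are false for $n=2$.

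In higher dimensions the same functions give deformations to first order.

\begin{proposition}
Move each point of the ellipsoid \eqref{ell} a distance $\eps r^3V$ along the outer normal. In ellipsoidal coordinates the induced metric agrees with a separable metric up to terms of order $\eps^2$.
\end{proposition}

\begin{proof}
The new metric is $g+2\eps r^3Vb+O(\eps^2)$. By \eqref{ell}, to first order $h_i^2$ is multiplied by
\[
1+\frac{2\eps V}{a_0\cdots a_n}\prod_{j\ne i}\lambda_j .
\]
Let $m(z)=-4\prod_s(z-a_s)/z$ and consider the separated equations
\[
m(\lambda_i)\,p_i^2 = P(\lambda_i)+\eps'\,U(\lambda_i)P(0), \qquad i=1,\dots,n,
\]
where $P$ is a polynomial of degree $n-1$ with leading coefficient $2H$. For $\eps'=0$ they describe the ellipsoid. Lagrange interpolation gives
\[
2H = \sum_i\frac{p_i^2}{h_i^2}\Bigl(1-\eps'V\prod_{j\ne i}(-\lambda_j)\Bigr)+O(\eps'^2) .
\]
The two metrics agree to first order when $\eps'=2(-1)^{n-1}\eps/(a_0\cdots a_n)$.
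\end{proof}

For $n\ge4$ and distinct semi-axes, theorem~\ref{thm:main} shows that only those in a finite dimensional subspace of these deformations can be tangent to a family of separable closed analytic hypersurfaces.

\end{document}
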